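\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\dpoly}{\delta_{\textup{poly-rem}}}
\newcommand{\dhom}{\delta_{\mathrm{hom}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\res}[1]{\langle #1\rangle}

\title{On the polynomial removal thresholds of $3$-chromatic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The polynomial removal threshold of a graph $H$ is the minimum degree ratio above which the removal lemma for $H$ has polynomial bounds. Fox and Wigderson proved that it equals $\frac13$ for the triangle, and Gishboliner, Jin and Sudakov proved that it equals $\frac1{2k+1}$ for $C_{2k+1}$.

In this paper, we show that every rational number in $(0,\frac13]$ is the polynomial removal threshold of a $3$-chromatic graph. We also show that the threshold of a non-bipartite graph $H$ is at least $1-2/\chi_c(H)$, where $\chi_c$ is the circular chromatic number, and that it can increase on passing to a subgraph. These results answer three questions of Gishboliner, Jin and Sudakov.
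\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. We write $G\to F$ if $G$ is {\it homomorphic} to $F$, that is, if some map from $V(G)$ to $V(F)$ sends edges to edges. A {\it copy} of $H$ in $G$ is an injective homomorphism from $H$ to $G$.

For positive integers $p\ge 2q$, the {\it circular clique} $K_{p/q}$ has vertex set $\Z_p$, and $i,j$ are adjacent if $j-i\in\{q,q+1,\ldots,p-q\}$. A homomorphism to $K_{p/q}$ is a {\it $(p,q)$-coloring}. The {\it circular chromatic number} $\chi_c(G)$ is the least ratio $p/q$ for which $G$ has a $(p,q)$-coloring. It is well known that this minimum exists, that $K_{p/q}\to K_{p'/q'}$ if and only if $p/q\le p'/q'$, and that $\chi(G)=\lceil\chi_c(G)\rceil$ if $G$ has an edge (see \cite{BH,Vince,Zhu}). For instance, $K_{(2k+1)/k}$ is the cycle $C_{2k+1}$, and $K_{4k/(2k-1)}$ is the M\"obius ladder $M_{4k}$.

The graph removal lemma, which originates in the work of Ruzsa and Szemer\'edi~\cite{RS}, states that an $n$-vertex graph with $\varepsilon n^2$ edge-disjoint copies of $H$ has $\Omega_{\varepsilon,H}(n^{|V(H)|})$ copies of $H$. Alon~\cite{Alon} showed that the dependence on $\varepsilon$ is polynomial only if $H$ is bipartite. Fox and Wigderson~\cite{FW} discovered that a minimum degree condition can restore polynomial bounds. The {\it polynomial removal threshold} $\dpoly(H)$ is the infimum of all $\gamma$ for which there is $\mu>0$ with the following property: for all $\varepsilon>0$, every $n$-vertex graph $G$ with $\delta(G)\ge\gamma n$ and with $\varepsilon n^2$ edge-disjoint copies of $H$ has at least $\mu\varepsilon^{1/\mu}n^{|V(H)|}$ copies of $H$. Fox and Wigderson proved that $\dpoly(K_r)=\frac{2r-5}{2r-3}$ for $r\ge3$ and that $\dpoly(C_{2k+1})\ge\frac1{2k+1}$.

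This parameter is tied to the structure of dense graphs without short odd cycles. Andr\'asfai, Erd\H{o}s and S\'os~\cite{AES} proved that odd girth at least $2k+1$ and minimum degree above $\frac{2n}{2k+1}$ force a graph to be bipartite. Recently, Lu and Wang~\cite{LW} showed that, for the same odd girth, minimum degree above $\frac{4n}{6k-1}$ forces a homomorphism to $M_{4k}$. For a family $\mathcal F$, the {\it homomorphism threshold} $\dhom(\mathcal F)$ is the infimum of all $\gamma$ such that the $\mathcal F$-free graphs $G$ with $\delta(G)\ge\gamma|V(G)|$ are all homomorphic to one $\mathcal F$-free graph. The equality $\dhom(\{C_3,C_5,\ldots,C_{2k+1}\})=\frac1{2k+1}$ is due to \L uczak~\cite{Luczak} for $k=1$, to Letzter and Snyder~\cite{LS} for $k=2$, and to Ebsen and Schacht~\cite{ES} in general.

Let $\mathcal I_H$ be the family of inclusion-minimal graphs to which $H$ is homomorphic. Thus $G$ is $\mathcal I_H$-free if and only if $H\not\to G$. Gishboliner, Jin and Sudakov connected the two thresholds.

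\begin{thm}[\cite{GJS}]\label{GJSthm}
For every graph $H$, we have $\dpoly(H)\le\dhom(\mathcal I_H)$. Moreover, $\dpoly(C_{2k+1})=\frac1{2k+1}$ for every $k\ge1$.
\end{thm}

In the last section of~\cite{GJS}, they proposed to find the possible values of $\dpoly$ on $3$-chromatic graphs. In particular, they asked the following questions.
\begin{itemize}
\item[(Q1)] Is there a graph $H$ with $\frac15<\dpoly(H)<\frac13$?
\item[(Q2)] Does $\dpoly(H)>\frac15$ hold whenever $H\not\to C_5$?
\item[(Q3)] Is $\dpoly(H')\le\dpoly(H)$ whenever $H'$ is a subgraph of $H$?
\end{itemize}
To our knowledge, the numbers $\frac1{2k+1}$ have remained the only known values for $3$-chromatic graphs. For comparison, the chromatic threshold takes just three values on these graphs~\cite{ABGKM}, while the homomorphism threshold takes infinitely many~\cite{GHL}. We refer to~\cite{HL} for a recent survey.

Our main result shows that the values of $\dpoly$ are dense in $[0,\frac13]$. It gives a positive answer to (Q1).

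\begin{thm}\label{main}
For every rational number $\gamma$ with $0<\gamma\le\frac13$, there is a connected $3$-chromatic graph $H$ with $\dpoly(H)=\dhom(\mathcal I_H)=\gamma$.
\end{thm}

The lower bound comes from the next theorem, which extends the bound of Fox and Wigderson from odd cycles to all non-bipartite graphs. Since $H\not\to C_5$ means that $\chi_c(H)>\frac52$, it gives a positive answer to (Q2).

\begin{thm}\label{lower}
Every non-bipartite graph $H$ satisfies $\dpoly(H)\ge1-\frac{2}{\chi_c(H)}$.
\end{thm}

The upper bound comes from a structure theorem for dense graphs. It is essential that $N$ does not depend on $\alpha$.

\begin{thm}\label{structure}
Let $p,q$ be coprime positive integers with $2q<p<3q$. There is an integer $N\ge p$ such that the following holds for every $\alpha\in(0,1)$. Let $G$ be an $n$-vertex graph with $\delta(G)\ge(1-\frac{2q}p+\alpha)n$ in which every subgraph on at most $N$ vertices has circular chromatic number less than $p/q$. Then $G\to K_{pL/(qL+1)}$, where $L=\lceil p/\alpha\rceil$.
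\end{thm}

Finally, the answer to (Q3) is negative.

\begin{thm}\label{monotone}
We have $\dpoly(M_{12})\ge\frac14$, but $M_{12}$ is an induced subgraph of a connected graph $H$ with $\dpoly(H)=\frac15$.
\end{thm}

The proof of Theorem~\ref{structure} uses a count similar to that of Lu and Wang~\cite{LW}, whose simplest form goes back to~\cite{AES}. They take a configuration of shortest odd cycles and a vertex $x$ with several neighbors in it. The edges at $x$ create closed walks whose lengths have a known sum, and none of these walks can be both short and odd. This limits the number of neighbors of $x$, and summing the degrees over the configuration gives a contradiction. In our count, parity is replaced by an integer weight, the {\it excess}, which records how a closed walk winds around a circular clique. The difficulty is that $G$ has no given circular coloring with which to measure winding, so we first construct a substitute for one.

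\subsection{Organization and Notation}

Section~2 contains two lemmas on circular colorings. In Section~3, we study the excess and prove Theorem~\ref{structure}. Section~4 gives the construction behind our lower bounds. The remaining theorems are proved in Section~5, and Section~6 lists some questions that we leave open.

\vspace{2mm}

We write $[m]=\{1,\ldots,m\}$. For $i\in\Z_p$, let $\res{i}$ be the representative of $i$ in $\{0,\ldots,p-1\}$. The {\it length} $\ell(W)$ of a walk $W$ is its number of steps, and closed walks always have positive length.

Let $p>2q$, and let $\varphi$ be a $(p,q)$-coloring of $G$. An ordered pair $(u,v)$ of adjacent vertices is a {\it tight arc} if $\res{\varphi(v)-\varphi(u)}=q$. A walk is {\it tight} if each of its steps is a tight arc, and $\varphi$ is {\it acyclic} if no closed walk is tight. The restriction of an acyclic coloring to a subgraph is acyclic.

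\section{Two lemmas on circular colorings}

In this section, $p>2q$ are positive integers, not necessarily coprime. The first lemma is a form of a criterion of Guichard~\cite{Guichard} (see also~\cite{Zhu}). We include the proof because we need the explicit bound in (ii).

\begin{lem}\label{tight}
Let $G$ be a graph.
\begin{itemize}
\item[(i)] If $\chi_c(G)<p/q$, then $G$ has an acyclic $(p,q)$-coloring.
\item[(ii)] If $L\ge2$ and $G$ has a $(p,q)$-coloring in which every tight walk has length less than $L$, then $G\to K_{pL/(qL+1)}$.
\end{itemize}
Consequently, if $\chi_c(G)=p/q$, then every $(p,q)$-coloring of $G$ has a tight closed walk.
\end{lem}

\begin{proof}
(i) Rescale a $(p',q')$-coloring with $p'/q'<p/q$ to a map $f:V(G)\to[0,p)$. For adjacent $u,v$, the difference $f(v)-f(u)$ is congruent modulo $p$ to a real number $d$ with $q<d<p-q$. Put $\varphi=\lfloor f\rfloor$ and $\theta=f-\varphi$. Then $\varphi(v)-\varphi(u)$ is congruent to $d-\theta(v)+\theta(u)$, which is an integer in $[q,p-q]$. So $\varphi$ is a $(p,q)$-coloring. If $(u,v)$ is tight, then $\theta(v)-\theta(u)=d-q>0$. Hence $\varphi$ is acyclic.

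(ii) Let $\varphi$ be the given coloring, and let $h(v)\in\{0,\ldots,L-1\}$ be the largest length of a tight walk ending at $v$. For adjacent $u,v$, put
\[
D(u,v)=L\res{\varphi(v)-\varphi(u)}+h(v)-h(u).
\]
If $(u,v)$ is tight, then $h(v)>h(u)$ and so $D(u,v)\ge qL+1$. Otherwise $D(u,v)\ge(q+1)L-(L-1)=qL+1$. Since $D(u,v)+D(v,u)=pL$, the map $L\varphi+h$ to $\Z_{pL}$ is a $(pL,qL+1)$-coloring.

In an acyclic coloring every tight walk is a path, so the last assertion follows from (ii).
\end{proof}

We call a map $c:V(G)\to\Z_p$ a {\it $t$-guide} if, for every set $Y$ of at most $t$ vertices, $G[Y]$ has an acyclic $(p,q)$-coloring $\varphi$ such that $\varphi(y)$ is adjacent to $c(y)$ in $K_{p/q}$ for all $y\in Y$. A guide need not be a $(p,q)$-coloring itself. We find one by tracking lists of available colors, an idea used by Alon and Krivelevich~\cite{AK} for testing colorability.

\begin{lem}\label{guide}
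For every positive integer $t$, there is $N=N(p,t)\ge t$ with the following property. If $G$ is an $n$-vertex graph with $\delta(G)\ge n/p$ and every subgraph of $G$ on at most $N$ vertices has an acyclic $(p,q)$-coloring, then $G$ has a $t$-guide.
\end{lem}

\begin{proof}
Let $m=p^3$ and $k_m=1$, and define $k_i=t+p^tk_{i+1}$ for $i=m-1,\ldots,0$. Put $N=k_0$. For $S\subseteq V(G)$, say that a map $\varphi:S\to\Z_p$ is {\it $k$-extendable} if, for every set $T$ of at most $k$ vertices, it extends to an acyclic $(p,q)$-coloring of $G[S\cup T]$.

Suppose that $G$ has no $t$-guide. We construct $k_i$-extendable maps $\varphi_i:S_i\to\Z_p$ for $i=0,\ldots,m$, each extending the previous one. By hypothesis, we may take $S_0=\emptyset$. Given $\varphi_i$ and a vertex $z$, let $A_i(z)$ be the set of colors that are adjacent in $K_{p/q}$ to $\varphi_i(s)$ for every neighbor $s$ of $z$ in $S_i$. This set is nonempty, because $\varphi_i$ extends to a $(p,q)$-coloring of $G[S_i\cup\{z\}]$.

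Let $i<m$. By the pigeonhole principle, for each vertex $y$ there is a color $c(y)$ that belongs to $A_i(z)$ for at least $d(y)/p\ge n/p^2$ neighbors $z$ of $y$. Since $c$ is not a $t$-guide, the defining condition fails for some set $Y$ with $|Y|\le t$.

Some extension of $\varphi_i$ to $S_i\cup Y$ is $k_{i+1}$-extendable. Otherwise, for each of the at most $p^t$ extensions $\psi$, choose a set $T_\psi$ of at most $k_{i+1}$ vertices witnessing its failure. The set $T=Y\cup\bigcup_\psi T_\psi$ has at most $k_i$ vertices, so $\varphi_i$ extends to an acyclic $(p,q)$-coloring of $G[S_i\cup T]$. The restriction $\psi$ of this coloring to $S_i\cup Y$ contradicts the choice of $T_\psi$.

Let $\varphi_{i+1}$ be such an extension, with $S_{i+1}=S_i\cup Y$. It is an acyclic coloring on $G[Y]$. By the choice of $Y$, there is $y\in Y$ such that $\varphi_{i+1}(y)$ is not adjacent to $c(y)$. Thus $c(y)\notin A_{i+1}(z)$ for every neighbor $z$ of $y$. As $A_{i+1}(z)\subseteq A_i(z)$ for all $z$, we obtain
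\[
\sum_{z\in V(G)}|A_{i+1}(z)|\le\sum_{z\in V(G)}|A_i(z)|-\frac n{p^2}.
\]
It follows that $\sum_z|A_m(z)|\le pn-mn/p^2=0$, although every $A_m(z)$ is nonempty. This is a contradiction.
\end{proof}

\section{Closed walks with small excess}

Throughout this section, $p$ and $q$ are coprime, $2q<p<3q$, and $g=p-2q$. Thus
\[
1\le g<q,\qquad 3g<p,\qquad p\ge5.
\]
Let $c$ be a $p^2$-guide of a graph $G$. For adjacent vertices $u,v$, define
\[
e(u,v)=\res{c(v)-c(u)}-q.
\]
The {\it excess} of a walk $W=v_0v_1\ldots v_\ell$ is $e(W)=\sum_{i=1}^{\ell}e(v_{i-1},v_i)$. We will use three properties of the excess.

\begin{lem}\label{excess}
With this notation, the following hold.
\begin{itemize}
\item[(i)] $e(u,v)+e(v,u)=g$ for every edge $uv$.
\item[(ii)] $e(W)\equiv-q\,\ell(W)\pmod p$ for every closed walk $W$.
\item[(iii)] $e(W)\ge1$ for every closed walk $W$ of length at most $p^2$.
\end{itemize}
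\end{lem}

The next lemma is the main counting step. In it, a shortest closed walk of non-positive excess plays the role of a shortest odd cycle.

\begin{lem}\label{count}
Let $C=v_0v_1\ldots v_{\ell-1}v_0$ be a shortest closed walk with $e(C)\le0$. Then every vertex $x$ of $G$ is adjacent to $v_i$ for at most $g\ell/p$ indices $i\in\{0,\ldots,\ell-1\}$.
\end{lem}

Summing the degrees along $C$ turns a guide into a coloring.

\begin{cor}\label{acyclic}
If an $n$-vertex graph $G$ has a $p^2$-guide and $\delta(G)>gn/p$, then $G$ has an acyclic $(p,q)$-coloring.
\end{cor}

A similar count shows that the tight walks of this coloring are short.

\begin{lem}\label{short}
Let $\alpha>0$, and let $\varphi$ be an acyclic $(p,q)$-coloring of an $n$-vertex graph $G$ with $\delta(G)\ge(g/p+\alpha)n$. Then every tight walk has length less than $p/\alpha$.
\end{lem}

We prove these four statements in order.

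\begin{proof}[Proof of Lemma~\ref{excess}]
Part (ii) holds because the differences $c(v)-c(u)$ sum to zero in $\Z_p$ along a closed walk.

Let $|Y|\le p^2$, and let $\varphi$ be a coloring of $G[Y]$ as in the definition of a guide. For $y\in Y$, put $a(y)=\res{\varphi(y)-c(y)}$, so that $q\le a(y)\le q+g$. For adjacent $u,v\in Y$, the integer $\res{\varphi(v)-\varphi(u)}-a(v)+a(u)$ is congruent to $c(v)-c(u)$. It lies between $q-g\ge1$ and $p-q+g\le p-1$, so it equals $\res{c(v)-c(u)}$. Hence
\begin{equation}\label{lift}
e(u,v)=\bigl(\res{\varphi(v)-\varphi(u)}-q\bigr)-a(v)+a(u).
\end{equation}
Taking $Y=\{u,v\}$ gives (i). For (iii), take $Y=V(W)$ and sum \eqref{lift} along $W$. The terms involving $a$ cancel. The remaining terms are non-negative integers, and they are not all zero because $\varphi$ is acyclic.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{count}]
By Lemma~\ref{excess}(iii), we have $\ell>p^2$. Extend the sequence $(v_i)$ to all $i\in\Z$ with period $\ell$. Define integers $s_i$ by $s_0=0$ and $s_{i+1}-s_i=e(v_i,v_{i+1})$. Let $I=\{i\in\Z:xv_i\in E(G)\}$, and put
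\[
\sigma(i)=s_i-e(x,v_i)\qquad\text{for }i\in I.
\]
Then $\sigma(i+\ell)=\sigma(i)+e(C)\le\sigma(i)$.

For $i<j$ in $I$, consider the closed walk $W_{ij}=xv_iv_{i+1}\ldots v_jx$ of length $j-i+2$. By Lemma~\ref{excess}(i),
\begin{equation}\label{Wij}
e(W_{ij})=\sigma(j)-\sigma(i)+g.
\end{equation}
Since $g\equiv-2q\pmod p$, Lemma~\ref{excess}(ii) gives $\sigma(j)-\sigma(i)\equiv-q(j-i)\pmod p$. As $p$ and $q$ are coprime,
\begin{equation}\label{residue}
\sigma(i)=\sigma(j)\quad\text{implies}\quad i\equiv j\pmod p.
\end{equation}

\begin{claim}\label{far}
Let $i<j$ be in $I$. If $j-i\le\ell-3$, then $\sigma(j)-\sigma(i)\ge1-g$. If $3\le j-i<\ell$, then $\sigma(j)-\sigma(i)\le g-1$.
\end{claim}

\begin{proof}
If $j-i\le\ell-3$, then $W_{ij}$ is shorter than $C$. So $e(W_{ij})\ge1$, and the first assertion follows from \eqref{Wij}. If $3\le j-i<\ell$, then the first assertion applies to the pair $j<i+\ell$. It gives $1-g\le\sigma(i+\ell)-\sigma(j)\le\sigma(i)-\sigma(j)$.
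\end{proof}

\begin{claim}\label{near}
The set $I$ contains no two consecutive integers. If $i,i+2\in I$, then $\sigma(i+2)=\sigma(i)+g$.
\end{claim}

\begin{proof}
Let $W$ be a closed walk of length $k\in\{3,4\}$. By Lemma~\ref{excess}, the excesses of $W$ and of its reverse are positive and sum to $kg$. Thus $0<e(W)<kg$, and also $e(W)\equiv-kq\pmod p$.

Since $p<3q<2p$, the least positive residue of $-3q$ is $2p-3q=2g+q>3g$. So $k=3$ is impossible, which proves the first assertion. For $k=4$, we have $e(W)\equiv2g\pmod p$ and $|e(W)-2g|<2g<p$. Hence $e(W)=2g$, and the second assertion follows from \eqref{Wij}.
\end{proof}

Let $b$ be the number of elements of $I$ in any $\ell$ consecutive integers. We must show that $b\le g\ell/p$, and we consider two cases.

\vspace{2mm}
\noindent{\bf Case 1.} No two elements of $I$ differ by $2$.

Let $J$ be a set of $p$ consecutive integers, and let $i<j$ be in $I\cap J$. By Claim~\ref{near}, we have $3\le j-i\le p-1\le\ell-3$. Hence $0<|\sigma(j)-\sigma(i)|\le g-1$ by \eqref{residue} and Claim~\ref{far}. It follows that $|I\cap J|\le g$. Summing over the sets $J=\{k,\ldots,k+p-1\}$ with $0\le k<\ell$ gives $pb\le g\ell$.

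\vspace{2mm}
\noindent{\bf Case 2.} There is an index $i$ with $i,i+2\in I$.

Let $j$ be any other element of $I\cap\{i,\ldots,i+\ell-1\}$. By Claim~\ref{near}, we have $i+4\le j\le i+\ell-2$ and $\sigma(i+2)=\sigma(i)+g$. Applying Claim~\ref{far} to the pairs $i+2<j$ and $i<j$, we get
\[
\sigma(i)+1\le\sigma(j)\le\sigma(i)+g-1.
\]
By \eqref{residue}, these indices $j$ lie in at most $g-1$ residue classes modulo $p$. Therefore
\[
b\le2+(g-1)\Bigl(\frac\ell p+1\Bigr)=\frac{g\ell}p+g+1-\frac\ell p\le\frac{g\ell}p,
\]
where the last step uses $\ell/p>p\ge g+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{acyclic}]
Let $c$ be the guide. Suppose that some closed walk has non-positive excess, and let $v_0\ldots v_{\ell-1}v_0$ be a shortest one. By Lemma~\ref{count},
\[
\frac{g\ell n}p<\sum_{i=0}^{\ell-1}d(v_i)=\sum_{x\in V(G)}|\{0\le i<\ell:xv_i\in E(G)\}|\le\frac{g\ell n}p,
\]
a contradiction. So every closed walk has positive excess.

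Let $\tau(v)$ be the minimum excess of a walk ending at $v$, where the walk of length zero is allowed. The minimum exists because deleting a closed subwalk lowers the excess. For adjacent $u,v$, put $e'(u,v)=e(u,v)+\tau(u)-\tau(v)$. Then $e'(u,v)\ge0$ and $e'(u,v)+e'(v,u)=g$, so $0\le e'(u,v)\le g$. The map $\varphi=c-\tau$ to $\Z_p$ satisfies
\[
\varphi(v)-\varphi(u)\equiv q+e'(u,v)\pmod p.
\]
Hence $\varphi$ is a $(p,q)$-coloring, and its tight arcs are the pairs with $e'(u,v)=0$. Along a closed walk, $e'$ has the same sum as $e$, and this sum is positive. So $\varphi$ is acyclic.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{short}]
Let $v_1\ldots v_m$ be a tight walk. Since $\varphi(v_i)=\varphi(v_1)+(i-1)q$, each color occurs on at most one residue class of indices modulo $p$.

Fix a vertex $x$. Its neighbors have colors among $\varphi(x)+q,\ldots,\varphi(x)+q+g$. The $g-1$ colors other than the first and the last account for at most $(g-1)(m/p+1)$ neighbors on the walk. If a neighbor $v_i$ has the first color, then $(x,v_i)$ is tight. If a neighbor $v_j$ has the last color, then $(v_j,x)$ is tight. For any two such neighbors we have $j<i$, since otherwise $xv_i\ldots v_jx$ is a tight closed walk. So we can split $[m]$ into two intervals, one containing all such $j$ and the other all such $i$. These two colors therefore account for at most $m/p+2$ neighbors.

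In total, $x$ has at most $gm/p+g+1$ neighbors on the walk. Summing over $x$ gives $m(g/p+\alpha)\le gm/p+g+1$. Thus $m\le(g+1)/\alpha\le p/\alpha$, and the walk has length $m-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
Take $N=N(p,p^2)$ from Lemma~\ref{guide}. We have $\delta(G)\ge(g/p+\alpha)n>n/p$. By Lemmas~\ref{tight}(i) and~\ref{guide}, $G$ has a $p^2$-guide. By Corollary~\ref{acyclic} and Lemma~\ref{short}, it has a $(p,q)$-coloring in which every tight walk has length less than $L$. Now Lemma~\ref{tight}(ii) gives $G\to K_{pL/(qL+1)}$.
\end{proof}

\section{Ruzsa--Szemer\'edi graphs with large sets attached}

Our lower bounds follow the scheme of Fox and Wigderson~\cite{FW}: take a graph of Ruzsa--Szemer\'edi type and raise its minimum degree by attaching large sets. We need a version of Alon's construction~\cite{Alon} that controls all cycles of $H$ at once.

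An {\it $H$-partite graph} is a graph $R$ with a vertex partition $(V_u)_{u\in V(H)}$ such that every edge of $R$ joins $V_u$ to $V_v$ for some $uv\in E(H)$. A {\it lift} of a subgraph $J$ of $H$ is a copy of $J$ in $R$ that sends each $u\in V(J)$ into $V_u$.

\begin{lem}\label{RSlem}
Let $H$ be a fixed graph containing a cycle. For every positive integer $m$, there is an $H$-partite graph $R$ with parts of a common size $s$ such that
\begin{itemize}
\item[(i)] $R$ has at least $m^{-o(1)}s^2$ edge-disjoint lifts of $H$, as $m\to\infty$;
\item[(ii)] every cycle $C$ of $H$ has at most $s^{|V(C)|}/m$ lifts.
\end{itemize}
\end{lem}

Let $H$ be an induced subgraph of a graph $F$. We say that a homomorphism $\psi:H\to F$ {\it covers a cycle} if there are a cycle $C$ of $H$ and a homomorphism $\iota:C\to H$ with $\psi(\iota(u))=u$ for every $u\in V(C)$. The next lemma reduces a lower bound on $\dpoly(H)$ to a statement about a single graph $F$.

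\begin{lem}\label{transfer}
Let $H$ be an induced subgraph of $F$, and let $X=V(F)\setminus V(H)$ be nonempty. Suppose that every vertex of $F$ has at least $\gamma|X|$ neighbors in $X$, and that every homomorphism from $H$ to $F$ covers a cycle. Then $\dpoly(H)\ge\gamma$.
\end{lem}

For circular cliques, this has a simple consequence.

\begin{cor}\label{dominate}
Let $p>2q$ be coprime, and let $D$ be a set of vertices of $K_{p/q}$. If every vertex of $K_{p/q}$ has a neighbor in $D$ and $K_{p/q}-D$ contains a cycle, then $\dpoly(K_{p/q})\ge1/|D|$.
\end{cor}

\begin{proof}[Proof of Lemma~\ref{RSlem}]
Let $h=|V(H)|$. By the extension of Behrend's construction~\cite{Behrend} given in~\cite{Alon}, there is a set $B\subseteq[m]$ of size $m^{1-o(1)}$ in which every solution of $b_1+\cdots+b_h=hb$ has $b_1=\cdots=b_h=b$. The same then holds for $b_1+\cdots+b_j=jb$ with $j\le h$, as we may add $(h-j)b$ to both sides.

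Let $\mathcal C$ be the set of cycles of $H$. For each $C\in\mathcal C$, fix a bijection $\lambda_C:V(H)\to\{0,\ldots,h-1\}$ that numbers the vertices of $C$ by $0,\ldots,|V(C)|-1$ in cyclic order. Let $V_u=\{u\}\times[hm]^{\mathcal C}$, so that $s=(hm)^{|\mathcal C|}$. For all $a\in[m]^{\mathcal C}$ and $b\in B^{\mathcal C}$, place a lift of $H$ on the vertices
\[
\bigl(u,\ (a_C+\lambda_C(u)b_C)_{C\in\mathcal C}\bigr),\qquad u\in V(H).
\]
Let $R$ consist of the edges of these lifts. Any two vertices of such a lift determine $a$ and $b$, so the lifts are edge-disjoint. Their number is $(m|B|)^{|\mathcal C|}=m^{-o(1)}s^2$, which proves (i).

Now take any lift of a cycle $C$ of length $k$. Let $z_i$ be the $C$-coordinate of the image of the vertex numbered $i$. By construction, $z_i-z_{i-1}\in B$ for $1\le i\le k-1$, and $z_{k-1}-z_0$ is $k-1$ times an element of $B$. By the choice of $B$, the differences $z_i-z_{i-1}$ are all equal. So $z_0$ and $z_1$ determine every $z_i$, and $C$ has at most $s^k/(hm)^{k-2}\le s^k/m$ lifts.
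\end{proof}

\begin{proof}[Proof of Lemma~\ref{transfer}]
The inclusion of $H$ in $F$ covers a cycle, so $H$ contains a cycle. Let $h=|V(H)|$. Fix $\gamma'<\gamma$, and choose a positive integer $K$ with $\gamma K|X|\ge\gamma'(h+K|X|)$.

For large $m$, take $R$ and $s$ from Lemma~\ref{RSlem}. Form $G$ from $R$ by adding a set $V_x$ of $Ks$ new vertices for each $x\in X$, and joining $V_x$ completely to $V_y$ whenever $x\in X$ and $xy\in E(F)$. Then $G$ has $n=(h+K|X|)s$ vertices, and $\delta(G)\ge\gamma K|X|s\ge\gamma'n$. It contains $\varepsilon n^2$ edge-disjoint copies of $H$, where $\varepsilon=m^{-o(1)}$.

Let $\pi:G\to F$ be the homomorphism that sends $V_y$ to $y$, and let $\phi$ be a copy of $H$ in $G$. Then $\pi\circ\phi$ covers a cycle, say with witnesses $C$ and $\iota$. So $\iota$ is injective and $\phi\circ\iota$ is a lift of $C$ in $R$. For given $C$ and $\iota$, there are at most $s^{|V(C)|}/m$ choices for $\phi$ on $\iota(V(C))$ and at most $n^{h-|V(C)|}$ choices on the other vertices. Hence $G$ has at most $An^h/m$ copies of $H$, where $A$ depends only on $H$.

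For every fixed $\mu>0$, we have $A/m<\mu\varepsilon^{1/\mu}$ once $m$ is large. Thus $\dpoly(H)\ge\gamma'$ for every $\gamma'<\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{dominate}]
Put $H=K_{p/q}$. By Lemma~\ref{tight}, every homomorphism from $H$ to itself has a tight closed walk. Such a walk uses all $p$ colors, since $p$ and $q$ are coprime. So every homomorphism from $H$ to itself is bijective, and hence an automorphism.

Let $F$ be the blow-up of $H$ in which each vertex of $D$ receives one new twin, and let $X$ be the set of new vertices. Every vertex of $F$ has a neighbor in $X$, and $|X|=|D|$. Let $\rho:F\to H$ be the natural projection, and let $C$ be a cycle of $H-D$. Given a homomorphism $\psi:H\to F$, let $\iota$ be the restriction to $C$ of the inverse of the automorphism $\rho\circ\psi$. For $u\in V(C)$, we have $\psi(\iota(u))\in\rho^{-1}(u)=\{u\}$. So $\psi$ covers a cycle, and Lemma~\ref{transfer} applies with $\gamma=1/|D|$.
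\end{proof}

\section{Proofs of Theorems~\ref{main}, \ref{lower} and~\ref{monotone}}

\begin{proof}[Proof of Theorem~\ref{lower}]
Write $\chi_c(H)=p/q>2$. We do not require $p$ and $q$ to be coprime, so $p$ may be taken arbitrarily large. It therefore suffices to prove that $\dpoly(H)\ge(p-2q-1)/p$.

For a $(p,q)$-coloring $f$ of $H$, let $D_f$ be the digraph formed by the tight arcs of $f$ and their endvertices. By Lemma~\ref{tight}, $D_f$ contains a directed cycle. Write $f'\preceq f$ if there is a homomorphism of digraphs from $D_{f'}$ to $D_f$. This is a preorder on a finite set. So we may fix $f$ such that $f'\preceq f$ implies $f\preceq f'$.

Let $X=\{x_i:i\in\Z_p\}$ be a set of new vertices, and extend $f$ by setting $f(x_i)=i$. Form $F$ from $H$ by joining $x\in X$ to $y\in V(H)\cup X$ whenever
\[
q+1\le\res{f(y)-f(x)}\le p-q-1.
\]
Every vertex of $F$ has exactly $p-2q-1$ neighbors in $X$. Moreover, $f$ is a $(p,q)$-coloring of $F$, and no new edge gives a tight arc. By Lemma~\ref{transfer}, it remains to show that every homomorphism $\psi:H\to F$ covers a cycle.

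The map $f'=f\circ\psi$ is a $(p,q)$-coloring of $H$, and $\psi$ sends each tight arc of $f'$ to a tight arc of $f$. So $\psi$ restricts to a homomorphism from $D_{f'}$ to $D_f$. By the choice of $f$, there is also a homomorphism $\rho$ from $D_f$ to $D_{f'}$. Then $\eta=\psi\circ\rho$ is a homomorphism from $D_f$ to itself. Since $D_f$ is finite, there is $k\ge1$ with $\eta^{2k}=\eta^k$, so that $\eta^k$ fixes every vertex of its image.

The image of a directed cycle of $D_f$ under $\eta^k$ is a closed directed walk, and so it contains a directed cycle $C$. Since $2q<p$, the reverse of a tight arc is not tight. Thus $C$ has length at least three and is a cycle of $H$. Let $\iota$ be the restriction of $\rho\circ\eta^{k-1}$ to $C$. Then $\iota$ is a homomorphism from $C$ to $H$, and $\psi(\iota(u))=\eta^k(u)=u$ for every $u\in V(C)$, as required.
\end{proof}

To obtain a single graph from the many small graphs excluded in Theorem~\ref{structure}, we use products. The {\it tensor product} $G_1\times G_2$ has vertex set $V(G_1)\times V(G_2)$, and two pairs are adjacent if they are adjacent in both coordinates. It is homomorphic to each factor. Tardif proved the following.

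\begin{lem}[\cite{Tardif}]\label{product}
Let $2\le p/q<4$. If $G_1\times G_2\to K_{p/q}$, then $G_1\to K_{p/q}$ or $G_2\to K_{p/q}$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{main}]
For $\gamma=\frac13$, we may take $H=K_3$ by \cite{FW,Luczak}. Let $\gamma<\frac13$, and write $\frac2{1-\gamma}=\frac pq$ in lowest terms. Then $2q<p<3q$ and $\gamma=1-\frac{2q}p$. Take $N$ from Theorem~\ref{structure}.

Let $F_1,\ldots,F_k$ be all graphs on at most $N$ vertices, up to isomorphism, with circular chromatic number at least $p/q$. Put $P=F_1\times\cdots\times F_k$. Since $N\ge p$, one factor is $K_{p/q}$, and so $\chi_c(P)\le p/q$. If $P\to K_{p'/q'}$ with $p'/q'<p/q$, then repeated use of Lemma~\ref{product} gives $F_i\to K_{p'/q'}$ for some $i$, which is impossible. Hence $\chi_c(P)=p/q$. Let $H$ be a component of $P$ with $\chi_c(H)=p/q$. Then $H$ is connected and $3$-chromatic, and $H\to F_i$ for every $i$.

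Let $\alpha\in(0,1)$ and $L=\lceil p/\alpha\rceil$. Consider an $\mathcal I_H$-free graph $G$ on $n$ vertices with $\delta(G)\ge(\gamma+\alpha)n$. Since $H\not\to G$, no $F_i$ is a subgraph of $G$. By Theorem~\ref{structure}, $G\to K_{pL/(qL+1)}$. This target does not depend on $G$, and it is $\mathcal I_H$-free because $\frac{pL}{qL+1}<\chi_c(H)$. As $\alpha$ is arbitrary, $\dhom(\mathcal I_H)\le\gamma$. By Theorems~\ref{lower} and~\ref{GJSthm},
\[
\gamma=1-\frac2{\chi_c(H)}\le\dpoly(H)\le\dhom(\mathcal I_H)\le\gamma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{monotone}]
In $M_{12}=K_{12/5}$, the neighbors of $i$ are $i+5$, $i+6$ and $i+7$. So every vertex has a neighbor in $D=\{0,3,6,9\}$. The vertices $1,7,2,8$ form a cycle that avoids $D$. By Corollary~\ref{dominate}, $\dpoly(M_{12})\ge\frac14$.

Since $\frac{12}5\le\frac52$, there is a homomorphism from $M_{12}$ to $C_5$. Form $H$ from disjoint copies of $M_{12}$ and $C_5$ by identifying one vertex of $M_{12}$ with its image. Then $H$ is connected and contains $M_{12}$ as an induced subgraph. Also $H\to C_5$ and $C_5\to H$, so $\chi_c(H)=\frac52$ and $\mathcal I_H=\{C_3,C_5\}$. By Theorems~\ref{lower} and~\ref{GJSthm} and the result of Letzter and Snyder~\cite{LS}, we have $\frac15\le\dpoly(H)\le\dhom(\{C_3,C_5\})=\frac15$.
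\end{proof}

\section{Concluding Remarks}

Theorem~\ref{main} does not describe all values of $\dpoly$ on $3$-chromatic graphs. We do not know whether an irrational value, or a value above $\frac13$, can occur. Gishboliner, Jin and Sudakov~\cite{GJS} also asked whether the inequality in Theorem~\ref{GJSthm} is always an equality. It is one for the graphs in Theorem~\ref{main}, but we leave the general question open.

The bound in Theorem~\ref{lower} is attained for every rational value of $\chi_c$ in $(2,3]$, but not by every graph. For example, it gives $\frac14$ for $M_8=K_{8/3}$, whereas Corollary~\ref{dominate} with $D=\{0,3,6\}$ and the cycle $1,4,7,2,5$ gives $\dpoly(M_8)\ge\frac13$. The graphs constructed for Theorem~\ref{main} are very large, and it would be good to find a small graph whose threshold lies strictly between $\frac15$ and $\frac13$.

\end{document}
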